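\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CS}{\mathrm{CS}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\TCS}{\mathrm{Tree\text{-}CS}}
\newcommand{\TSz}{\mathrm{Tree\text{-}Sz}}
\newcommand{\Peb}{\mathsf{Peb}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\p}{\mathbf p}
\newcommand{\lT}{\mathsf T}
\newcommand{\lF}{\mathsf F}
\newcommand{\lU}{\mathsf U}

\title{Subpolynomial space implies subexponential\\ tree-like Resolution refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
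\maketitle

\begin{abstract}
Space in tree-like Resolution is characterized by simple games, and it is essentially the logarithm of tree-like size. We show that it also controls space in general Resolution and in Polynomial Calculus. If a formula with $n$ variables can be refuted with $s$ clauses in memory, or with $s$ monomials over any field, then it has a tree-like Resolution refutation of clause space
\[2^{O(\sqrt{\log n\,\log s})}.\]
Nothing is assumed about the length of the given refutation, or about the width or size of the formula. Hence, if one of monomial space, clause space, tree-like space and the logarithm of tree-like size is $n^{o(1)}$, then all four are. Every lower bound $2^{n^{\varepsilon}}$ on tree-like size yields a lower bound $n^{\Omega(\varepsilon^2)}$ on clause space and on monomial space.

We prove that, as a function of $n$ and $s$, the bound is optimal up to the constant in the exponent in the whole range $\log n\le s\le n$.

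We also show that for every DAG $G$ the clause space of the lifted pebbling formula $\Peb_G[\vee]$ in general Resolution is at least the black-white pebbling price of $G$ minus its in-degree. Such a bound was known only for special graphs.
\end{abstract}

\section{Introduction}

Proof complexity asks how much time and memory are needed to certify that a formula is unsatisfiable. The clause space of a Resolution refutation \cite{ET01,ABRW02} is the largest number of clauses that must be remembered at one time while the refutation is checked. Its analogue in Polynomial Calculus with Resolution (PCR) is monomial space. Both measures model the memory of SAT solvers, and lower bounds for them have often required considerable work.

Much more is known about tree-like Resolution, the proof system behind the DPLL algorithm. There, space is the value of the Prover--Delayer game \cite{PI00,ET03}. For a formula with $n$ variables it equals the logarithm of the refutation size up to a factor $O(\log n)$. Jaser and Tor\'an \cite{JT26} recently described it as the minimum blue cost of the red--blue game over all refutation graphs of the formula, in the same way as general clause space is the minimum black pebbling price.

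How far apart can the tree-like and the general measure be? For size the gap is huge: formulas with linear-size refutations can require tree-like size $2^{\Omega(n/\log n)}$ \cite{BIW04}. The corresponding question for space is whether a formula can be refutable with very little memory, say polylogarithmic, and still force DPLL to run for $2^{n^{\Omega(1)}}$ steps. We show that this cannot happen, and we determine how large the gap can be.

\subsection{Related results}

The largest published gap between tree-like and general clause space is a factor $\Theta(\log n)$ \cite{JMNZ12,TW21}, and \cite{JT26} asks whether it can be increased. Papamakarios and Razborov \cite{PR23} proved a roughly quadratic lower bound on tree-like size for formulas of clause space~4.

In the other direction, the published simulations depend on the length $L$ of the small-space refutation, or on its pebbling time. A binary search over the memory configurations gives tree-like space $O(s\log L)$; see \cite{Raz18,TW21,PR23} for results of this kind. In particular, \cite{PR23} shows that the logarithm of tree-like size is equivalent, up to a polynomial and $\log n$ factors, to clause or monomial space multiplied by the logarithm of the length. Whether the factor $\log L$ is needed is left open there. Counting configurations gives only $\log L=O(sn)$, so these results yield nothing in terms of $s$ and $n$ alone.

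The standard general source of space lower bounds is width. For formulas of bounded width, clause space is at least the refutation width minus a constant \cite{AD08}, and monomial space is at least of the order of its square root \cite{GKT25}. Neither result applies to formulas with narrow refutations, such as the pebbling formulas.

For the pebbling formulas lifted with $\oplus$, Ben-Sasson and Nordstr\"om \cite{BN11} bounded clause space from below by the black-white pebbling price. For the $\vee$ lifting this was known for trees, pyramids and related layered graphs \cite{Nor09,NH13}. The case of arbitrary DAGs is listed as open in \cite{JT26}.

\subsection{Our results}

In Sections~\ref{sec:drop} and~\ref{sec:upper} we remove the dependence on the length. If $F$ has clause space or monomial space at most $s$, then for every integer $\ell\ge1$ its tree-like space is
\[
O\!\left(s^2\, n^{1/\ell}\log n\binom{s+\ell}{\ell}\right).
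\]
A suitable $\ell$ gives $2^{O(\sqrt{\log n\log s})}$. Thus a formula family needs space $n^{\Omega(1)}$ in PCR, or in Resolution, exactly when it needs tree-like size $2^{n^{\Omega(1)}}$. Polynomial space lower bounds for both systems can therefore always be proved with the Prover--Delayer game.

Section~\ref{sec:lower} gives a matching lower bound. For $\log n\le s\le n$, the largest tree-like space of a formula with $n$ variables and clause space at most $s$ is
\[2^{\Theta(\sqrt{\log n\,\log s})}.\]
Table~\ref{tab:gap} shows some cases. The formulas for this lower bound are obtained probabilistically, and the number of their clauses is not polynomially bounded. They show that the upper bound is optimal in the two parameters on which it depends.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
\textbf{Clause space or monomial space} & \textbf{Largest possible tree-like space}\\
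\hline
$(\log n)^{c}$, \ $c\ge1$ & $2^{\Theta(\sqrt{\log n\log\log n})}$\\
\hline
$2^{(\log n)^{\gamma}}$, \ $0<\gamma<1$ & $2^{\Theta((\log n)^{(1+\gamma)/2})}$\\
\hline
$n^{\sigma}$, \ $0<\sigma<1$ & $n^{\Theta(\sqrt\sigma)}$\\
\hline
\end{tabular}
\caption{The worst case over all formulas with $n$ variables.}\label{tab:gap}
\end{table}

Section~\ref{sec:peb} is independent of the others. It proves that $\Peb_G[\vee]$ requires clause space at least $\BW(G)-\delta$ for every DAG $G$ of in-degree $\delta$. This fills the open entry in the table of \cite{JT26}.

Several ingredients have precedents. Passing to nested intervals of a refutation, in which more and more monomials are killed, is reminiscent of \cite{GKT25}. The greedy choice of a frequent literal comes from \cite{CEI96,BW01}, and hitting all long members of a small family of paths goes back to \cite{UY91}. The main new step is a search whose possible outcomes are few, however long the refutation is. The lower bound reuses variables along a design in the sense of \cite{NW94}, following the idea of Razborov's hardness condensation \cite{Raz16}. Section~\ref{sec:peb} uses restrictions like those in \cite{Ben09}, but lets them change over time.

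\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and $\log=\log_2$, and we assume $n\ge2$.

\subsection{Games}

\begin{definition}[Prover--Delayer game \cite{PI00}]
In each round Prover names an unassigned variable of an unsatisfiable CNF formula $F$. Delayer either assigns it a value or replies $\ast$. In the second case she scores a point and Prover assigns the value. Play stops when a clause of $F$ is falsified. $\PD(F)$ is the largest score that Delayer can guarantee.
\end{definition}

\begin{definition}[Black-white pebbling]
Let $G$ be a DAG with a single sink. A white pebble may be placed, and a black pebble removed, at any time. Placing a black pebble on a vertex, or removing a white one from it, requires that all its direct predecessors carry pebbles. $\BW(G)$ is the least number of pebbles with which one can go from the empty graph to a single black pebble on the sink.
\end{definition}

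\subsection{Formulas}

A \emph{clause} is a non-tautological disjunction of literals and a \emph{term} is a conjunction of literals. Both are viewed as sets and may be empty. A \emph{Horn} clause has at most one positive literal. The formula $F[\vee]$ results from $F$ by substituting $v_1\vee v_2$ for each variable $v$. Thus each clause of $F$ gives rise to all clauses obtained by replacing every positive literal $v$ with $v_1\vee v_2$, and every negative literal $\bar v$ with one of $\bar v_1,\bar v_2$.

For a DAG $G$ with single sink $z$, the Horn formula $\Peb_G$ consists of $\bar z$ and, for each vertex $v$, the clause $v\vee\bigvee_u\bar u$, where $u$ ranges over the direct predecessors of $v$.

\subsection{Resolution and Polynomial Calculus basics}

A Resolution refutation of $F$ is a sequence of sets of clauses, called \emph{configurations}. The first is empty and the last contains the empty clause $\square$. Each step downloads a clause of $F$ (an \emph{axiom}), erases a clause, or adds a resolvent or a weakening of clauses in memory. Weakening can be eliminated without increasing any of our measures. The \emph{clause space} of the refutation is the largest number of clauses in a configuration. Its \emph{variable space} is the largest number of distinct variables in a configuration. The minima over all refutations are $\CS(F)$ and $\VS(F)$. The minimum clause space and size of a tree-like refutation are $\TCS(F)$ and $\TSz(F)$.

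In PCR \cite{CEI96,ABRW02} a configuration is a set of polynomials over a field, read as equations $f=0$, with one formal variable for each literal. A clause is translated into a monomial that vanishes exactly when the clause is true. The remaining axioms vanish on all Boolean assignments. The rules are linear combination and multiplication by a variable, and a refutation derives $1$. The \emph{monomial space} $\MS(F)$ is defined by counting the distinct monomials in a configuration. The field plays no role below. By \cite{ABRW02,ET01},
\begin{equation}\label{eq:chain}
\MS(F)=O(\CS(F)),\qquad \CS(F)\le\TCS(F)\le\log\TSz(F)+2 .
\end{equation}

\begin{theorem}[\cite{ET03}]\label{thm:PD}
$\TCS(F)=\PD(F)+2$.
\end{theorem}

We need only one property of small-space refutations. It is essentially the functional calculus of \cite{ABRW02}.

\begin{definition}[$s$-term refutation]
An \emph{$s$-term function} is a Boolean function $\phi(T_1,\dots,T_s)$, where $T_1,\dots,T_s$ are terms and $\phi:\{0,1\}^s\to\{0,1\}$ is arbitrary. An \emph{$s$-term refutation} of $F$ is a sequence $\Phi_0\equiv1,\Phi_1,\dots,\Phi_L\equiv0$ of $s$-term functions such that for each $t<L$ some clause $C\in F$ satisfies $\Phi_t\wedge C\models\Phi_{t+1}$.
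\end{definition}

If $\CS(F)\le s$ or $\MS(F)\le s$, then $F$ has an $s$-term refutation. Indeed, let $\Phi_t$ say that the $t$-th configuration is satisfied. A clause is the negation of a term, a monomial is a term on Boolean assignments, and all the rules are sound.

\section{The cost of finding a drop}\label{sec:drop}

Fix $s$-term functions $\Phi_t=\phi_t(T_{t,1},\dots,T_{t,s})$, $0\le t\le L$, over $n$ variables, with $\Phi_0\equiv1$ and $\Phi_L\equiv0$. Prover queries literals under an unknown assignment. He pays one point whenever the queried literal is false. As with the blue cost of \cite{JT26}, the other answer is free. A literal is \emph{known} to be true or false once it or its negation has been queried. The answers \emph{force} $\Phi_t=c$ if $\Phi_t$ has value $c$ under every assignment consistent with them. A \emph{drop} is an index $t$ for which the answers force $\Phi_t=1$ and $\Phi_{t+1}=0$.

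\begin{theorem}\label{thm:drop}
For every integer $\ell\ge1$, Prover can find a drop paying at most
\[R(n,s,\ell)=13\,s^2\,n^{1/\ell}\ln(2n+2)\binom{s+\ell}{\ell}\]
points, whatever the value of $L$.
\end{theorem}

Prover will shrink an interval whose left end is true and whose right end is false. He moves its ends only to first or last occurrences of short patterns.

\begin{definition}[Patterns]
A \emph{pattern} is a partial map $\beta$ from $[s]$ to the literals. It \emph{occurs} at time $t$ if $\beta(i)\in T_{t,i}$ for all $i\in\dom\beta$. We let $v(t,\beta)=\phi_t(y)$, where $y_i=0$ for $i\in\dom\beta$ and $y_i=1$ otherwise.
\end{definition}

There are $(2n+1)^s$ patterns. If $\beta$ occurs at $t$, its literals are false, and the terms $T_{t,i}$ with $i\notin\dom\beta$ are true, then $\Phi_t=v(t,\beta)$.

\begin{definition}[Intervals and cuts]
An \emph{interval} is a pair $I=(a,b)$ with $0\le a<b\le L$, and $t\in I$ means $a<t<b$. It is \emph{good} if the answers force $\Phi_a=1$ and $\Phi_b=0$. A \emph{cut} of $I$ is an interval $(a',b')$ obtained as follows:
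\begin{enumerate}[(i)]
\item either $b'=b$, or, for some pattern $\beta$, $b'$ is the first $t\in I$ at which $\beta$ occurs with $v(t,\beta)=0$;
\item either $a'=a$, or, for some pattern $\beta'$, $a'$ is the last $t\in(a,b')$ at which $\beta'$ occurs.
\end{enumerate}
\end{definition}

The cuts of $I$ depend only on the sequence and not on the answers. They include $I$ itself, and there are at most $((2n+1)^s+1)^2\le(2n+2)^{2s}$ of them.

Let $K=\lceil(2n+1)^{1/\ell}\rceil$ and $W=1+2Ks\ln(2n+2)$. In the next lemma, $k$ counts the terms that have not been killed yet, and $j$ measures how many literals are left in them.

\begin{lemma}\label{lem:clear}
Let $0\le k\le s$ and $j\ge0$, and let $I$ be a good interval. Let $\B$ be a set of patterns whose domains have size $s-k$ and whose literals are all known to be false. Let $U$ be a set of fewer than $K^j$ literals such that
\begin{itemize}
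\item[$(\ast)$] if $\beta\in\B$ occurs at $t\in I$ and $i\notin\dom\beta$, then each literal of $T_{t,i}$ is in $U$ or is known to be true.
\end{itemize}
Then Prover can find a good interval in which no pattern of $\B$ occurs, and which arises from $I$ by at most $\binom{k+j}{k}$ successive cuts. He pays at most $Wk\binom{k+j}{k}$ points.
\end{lemma}

\begin{proof}
We use induction on $k+j$. Write $I=(a,b)$.

Suppose that $k=0$ or $j=0$. In the first case no index lies outside $\dom\beta$, and in the second $U$ is empty. In both cases, whenever $\beta\in\B$ occurs at $t\in I$, the answers force $\Phi_t=v(t,\beta)$. Let $b'$ be the first $t\in I$ at which some $\beta\in\B$ occurs with $v(t,\beta)=0$, or $b'=b$ if there is none. Let $a'$ be the last $t\in(a,b')$ at which a pattern of $\B$ occurs, or $a'=a$ if there is none. Then $(a',b')$ is a cut of $I$, it is good, and no pattern of $\B$ occurs in it. No query is needed.

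Now let $k,j\ge1$, and put $B_1=\binom{k+j-1}{k-1}$ and $B_2=\binom{k+j-1}{k}$. Prover proceeds in three steps.

\smallskip\noindent\emph{Step 1: preparing for all possible outcomes.}
Let $\J$ be the set of intervals that arise from $I$ by at most $B_1$ cuts. Then $|\J|\le(2n+2)^{2sB_1}$. For $J\in\J$ let $U(J)$ consist of the literals that are not currently known to be true and that belong to a term $T_{t,i}$, where $t\in J$, some $\beta\in\B$ occurs at $t$, and $i\notin\dom\beta$. By $(\ast)$ we have $U(J)\subseteq U$.

Call $J$ \emph{bad} if $|U(J)|\ge K^{j-1}$ and no literal of $U(J)$ is known to be false. Further queries can only remove true literals from $U(J)$, so an interval that is not bad never becomes bad.

A bad interval has $|U(J)|>|U|/K$. Hence, as long as bad intervals exist, some literal lies in $U(J)$ for more than a $1/K$ fraction of them. Its value is unknown, and Prover queries it. If it is false, all these intervals stop being bad. He repeats this until no bad interval remains. The number of false answers is at most
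\[1+K\ln|\J|\le WB_1 .\]
From here on, $U(J)$ denotes the set as it is at the end of this step.

\smallskip\noindent\emph{Step 2: one more dead term.}
Let $\B'$ consist of all patterns that extend a pattern of $\B$ by one index, mapped to a literal now known to be false. Condition $(\ast)$ holds for $\B'$ and $U$. Prover applies the induction hypothesis to $I,\B',U$ with parameters $(k-1,j)$. He obtains a good interval $J$ in which no pattern of $\B'$ occurs. It arises from $I$ by at most $B_1$ cuts, so $J\in\J$.

\smallskip\noindent\emph{Step 3: fewer literals.}
If $U(J)$ contained a literal known to be false at the end of Step~1, then a pattern of $\B'$ would occur in $J$. So it contains none. Since $J$ was not bad at that time, $|U(J)|<K^{j-1}$. Condition $(\ast)$ holds for $J$, $\B$ and $U(J)$ by the definition of $U(J)$. Prover applies the induction hypothesis to these with parameters $(k,j-1)$, and obtains the required interval.

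\smallskip
The number of cuts is at most $B_1+B_2=\binom{k+j}{k}$. The number of points is at most
\[WB_1+W(k-1)B_1+WkB_2=Wk\binom{k+j}{k}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
Apply Lemma~\ref{lem:clear} with $I=(0,L)$, $k=s$ and $j=\ell$. Let $\B$ contain only the empty pattern, and let $U$ be the set of all $2n<K^\ell$ literals. The empty pattern occurs at every time, so the resulting good interval has the form $(t,t+1)$. Since $K\le6n^{1/\ell}$, we have $W\le13sn^{1/\ell}\ln(2n+2)$, and the bound follows.
\end{proof}

\section{Small space gives short tree-like refutations}\label{sec:upper}

\begin{theorem}\label{thm:main}
Let $F$ have $n$ variables and an $s$-term refutation, where $s\ge2$. This holds in particular if $\CS(F)\le s$ or $\MS(F)\le s$. For every integer $\ell\ge1$, with $R=R(n,s,\ell)$, the formula $F$ has a tree-like Resolution refutation of clause space at most $R+2$ and size at most $2(n+1)^R$. Consequently
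\[\TCS(F)\le2^{O(\sqrt{\log n\log s})}\qquad\text{and}\qquad\log\TSz(F)\le2^{O(\sqrt{\log n\log s})}.\]
\end{theorem}

\begin{proof}
Run the strategy of Theorem~\ref{thm:drop} on the $s$-term refutation. At a drop $t$, take $C\in F$ with $\Phi_t\wedge C\models\Phi_{t+1}$. Every assignment consistent with the answers falsifies $C$, so the answers themselves falsify $C$. The strategy is thus a decision tree that finds a falsified axiom. Such a tree is a tree-like refutation, in which each node carries the clause negating the path to it.

Every path has at most $n$ edges, and at most $R$ of them are false answers. A leaf is determined by the positions of the false answers on its path, so there are at most $(n+1)^R$ leaves. To bound the space, derive at each node first the clause of the child for the answer ``true''. Keep it in memory, and then derive the clause of the other child. By induction, a subtree with at most $m$ false answers on each path needs space at most $m+2$.

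For the last claim we may assume $s\le n$, as querying all variables gives space $n+2$ and size $2^{n+1}$. Put $\mu=\sqrt{\log n\log s}$ and $\ell=\lceil\sqrt{\log n/\log s}\,\rceil$. Then $n^{1/\ell}\le2^\mu$ and $s\le 2^\mu$. Also $\binom{s+\ell}{\ell}\le(s+1)^\ell\le2^{4\mu}$ and $\log n=2^{O(\mu)}$.
\end{proof}

Together with \eqref{eq:chain}, the theorem shows that four measures coincide on the polynomial scale.

\begin{corollary}\label{cor:equiv}
Let $F_n$ be unsatisfiable formulas with $n$ variables, and consider
\[\MS(F_n),\qquad\CS(F_n),\qquad\TCS(F_n),\qquad\log\TSz(F_n).\]
If one of these is $n^{o(1)}$, then all are, and a single tree-like refutation has space $n^{o(1)}$ and size $2^{n^{o(1)}}$. If one of them is $n^{\Omega(1)}$, then all are.
\end{corollary}

\begin{corollary}\label{cor:lower}
Let $0<\varepsilon\le1$ and let $n$ be large enough. If $F$ has $n$ variables and $\TSz(F)\ge2^{n^\varepsilon}$, then $\CS(F)$ and $\MS(F)$ are at least $n^{\varepsilon^2/11}$.
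\end{corollary}

\begin{proof}
Let $s$ be either measure, and take $\ell=\lceil2/\varepsilon\rceil$, so that $\ell+2\le5/\varepsilon$. Theorem~\ref{thm:main} gives $n^\varepsilon=O\bigl(n^{\varepsilon/2}(s+1)^{5/\varepsilon}\log^2n\bigr)$. Hence $s\ge n^{\varepsilon^2/10-o(1)}$.
\end{proof}

The corollary also applies to formulas with refutations of constant width, such as those of \cite{BIW04}, for which the bounds of \cite{AD08,GKT25} give nothing.

Theorem~\ref{thm:main} holds a fortiori for the space in any restriction of Resolution. In \cite{JT26} there are formulas of constant tree-like space that need space $\Omega(n/\log n)$ in negative Resolution. By Corollary~\ref{cor:equiv}, no separation of $n^{o(1)}$ from $n^{\Omega(1)}$ exists in the opposite direction.

\section{The bound is optimal}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all integers $r\ge2$ and $\ell\ge1$ there is an unsatisfiable CNF formula $F$ with at most $r^{22\ell^2}$ variables such that
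\[\CS(F)\le14\,r\ell\qquad\text{and}\qquad\TCS(F)>r^\ell .\]
\end{theorem}

Throughout the section we use the parameters
\[d=r^\ell,\qquad K=2d+2,\qquad h=2r+2,\qquad D=hd,\qquad A=\ell(h+1)+2 .\]

We build a sequence of sets of variables in which a drop is expensive to find. Each variable has one of $A$ \emph{types}. A set is thought of as true if, for some type, all its variables of that type have value~1. This is an $A$-term function.

The sequence is built in $\ell$ levels. A level runs $r$ instances of the previous one in nested loops, separated by counters $p_1,\dots,p_r$. Each counter has a secret value. Instance $j+1$ matters only while $p_j$ has its secret value, and Delayer reveals that value only after instance $j$ has been solved. The cost is therefore multiplied by $r$. We would like a separate copy of the variables for each of the $K^r$ counter vectors, but that is too many. So the copies overlap.

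\subsection{The construction}

\begin{lemma}\label{lem:design}
There are a set $Z$ of $D^3$ points and subsets $Z_\p\subseteq Z$, $\p\in[K]^r$, with the following properties. Let $X\subseteq Z$ with $|X|\le d$, and call $\p$ and $Z_\p$ \emph{open} if $|Z_\p\cap X|\ge h$.
\begin{enumerate}[(a)]
\item Fewer than $d$ vectors are open.
\item Every $Z_\p$ has a point that lies neither in $X$ nor in an open set $Z_{\p'}$ with $\p'\ne\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=[D]\times[D^2]$, and let the $Z_\p$ be the graphs of independent, uniformly random functions $[D]\to[D^2]$. There are $K^r\le D^r$ of them. A given $Z_\p$ contains $h$ points of a fixed set of size at most $D$ with probability at most $\binom DhD^{-2h}\le D^{-h}$.

It suffices to prove (a) for $|X|=d$. By a union bound over $X$ and over $d$ vectors, it fails with probability at most $D^{3d}D^{rd}D^{-hd}\le1/D$. Also, the probability that some two of the sets share $h$ points is at most $D^{2r-h}=D^{-2}$. Fix an outcome in which neither event happens. Then $X$ and the other open sets cover at most $d+(d-1)(h-1)<D$ points of $Z_\p$, which proves (b).
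\end{proof}

For $0\le i\le\ell$ we define a set $Q_i$ of variables with types in $[A]$, and a sequence of subsets of $Q_i$. At level $0$ there is one variable of each type, and the sequence consists of the single set $Q_0$.

Let $S_1,\dots,S_L$ be the sequence of level $i$. We put
\[Q_{i+1}=\bigl(Z\times[r]\times Q_i\bigr)\ \cup\ \bigl([K]\times[A]\bigr).\]
The variable $(z,j,q)$ has the type of $q$, and $(p,a)$ has type $a$. The positions of level $i+1$ are the tuples $\tau=(u_1,p_1,\dots,u_r,p_r)\in([L]\times[K])^r$, in lexicographic order. With $\p=(p_1,\dots,p_r)$, the set at position $\tau$ is
\[S_\tau=\{(z,j,q): z\in Z_\p,\ j\in[r],\ q\in S_{u_j}\}\ \cup\ \{(p_r,a):a\in[A]\}.\]
We have $|Q_{i+1}|=rD^3|Q_i|+KA\le D^4|Q_i|$, and hence $|Q_\ell|\le AD^{4\ell}$.

\subsection{A strategy for Delayer}

In the \emph{game of level $i$}, the variables of $Q_i$ are queried one by one, each at most once. Delayer answers $0$, $1$ or~``?''. The last answer leaves the decision to the next level. The game stops once she has given $d$ zeros. Let $e_i=1+i(h+1)$, so that $e_\ell=A-1$.

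\begin{lemma}\label{lem:strategy}
Let $0\le i\le\ell$, and let $S_1,\dots,S_L$ be the sequence of level $i$. Delayer has a strategy in which she answers ``?'' only after having given at least $r^i$ zeros. Moreover, at every moment there is a labeling $\lambda:[L]\to\{\lT,\lF,\lU\}$ with these properties:
\begin{enumerate}[(L1)]
\item $\lambda(1)\ne\lF$, $\lambda(L)\ne\lT$, and no $u$ has $\lambda(u)=\lT$ and $\lambda(u+1)=\lF$.
\item If $\lambda(u)\ne\lF$, then at most $e_i$ variables of $S_u$ have been answered $0$. If $\lambda(u)=\lT$, then none has been answered ``?''.
\item If $\lambda(u)=\lF$, then $S_u$ contains a variable of each type that is unqueried or has been answered $0$. If $\lambda(u)=\lU$, then $S_u$ contains a variable of each type that has not been answered $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $0$ she answers $0$ to the first query and ``?'' to all others. The only position is labeled $\lU$. We now pass from level $i$ to level $i+1$.

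\smallskip\noindent\emph{The strategy.}
Delayer runs $r$ separate games $G_1,\dots,G_r$ of level $i$. Let $X$ be the current set of points $z$ such that some variable $(z,j,q)$ has been answered $0$. Openness always refers to this set, and $|X|\le d$.

When $G_j$ answers ``?'' for the first time, she fixes a \emph{secret} $p_j^*\in\{2,\dots,K-1\}$. She chooses it different from the $j$-th entry of every open vector. For $j=r$ she also avoids every $p$ for which a variable $(p,a)$ has been queried. Each such $p$ has received a zero, by rule (R0) below. So fewer than $2d$ values are excluded, by Lemma~\ref{lem:design}(a), and a choice exists.

Let $j(\p)=m+1$, where $m$ is the largest index such that $p_m^*$ is fixed and $p_m=p_m^*$. If there is no such index, let $j(\p)=1$. By the choice of the secrets, $j(\p)$ does not change once $\p$ is open. If $j=j(\p)\le r$ and $p_j^*$ is fixed, then $p_j\ne p_j^*$.

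A query $(p,a)$ is answered by rule (R0), and a query $(z,j,q)$ by (R1)--(R3).
\begin{description}
\item[(R0)] If $p_r^*$ is fixed and $p=p_r^*$, answer ``?''. Otherwise answer $0$ if this is the first query with first entry $p$, and $1$ if it is not.
\item[(R1)] If $z\notin X$ and $z$ lies in no open set, answer $0$.
\item[(R2)] Suppose that $z\notin X$, that $z$ lies in exactly one open set $Z_\p$, that $j=j(\p)$, and that this rule has not yet been used for the pair $(\p,q)$. Take the answer of $G_j$ to $q$, querying $q$ there if necessary. If it is $0$ or $1$, repeat it. If it is ``?'', answer $1$ when $p_j<p_j^*$ and $0$ when $p_j>p_j^*$.
\item[(R3)] In all other cases answer $1$.
\end{description}

Every zero of $G_j$ is passed on at once as a zero of the main game. So $G_j$ is never consulted after it has stopped. For $j>1$, the game $G_j$ is consulted only after $p_{j-1}^*$ has been fixed. Therefore, when $p_r^*$ is fixed, each of the $r$ games has answered ``?'' and has contributed at least $r^i$ zeros. This proves the first assertion.

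\smallskip\noindent\emph{The labeling.}
Consider any moment, and let $\lambda_j$ be the labeling for $G_j$. For the purpose of the labeling only, choose the missing secrets by the same rule as above. This does not change $j(\p)$ for any open $\p$. For a position $\tau=(u_1,p_1,\dots,u_r,p_r)$ with $j=j(\p)$, define
\[
\lambda(\tau)=\begin{cases}
\lU&\text{if }j=r+1,\\
\lambda_j(u_j)&\text{if }j\le r\text{ and }\lambda_j(u_j)\ne\lU,\\
\lT&\text{if }j\le r,\ \lambda_j(u_j)=\lU\text{ and }p_j<p_j^*,\\
\lF&\text{if }j\le r,\ \lambda_j(u_j)=\lU\text{ and }p_j>p_j^*.
\end{cases}
\]

\smallskip\noindent\emph{Property (L1).}
The values $1$ and $K$ are never secrets. By (L1) for the $\lambda_j$ we have:
\begin{itemize}
\item[$(\dagger)$] Let $j=j(\p)\le r$. If $(u_j,p_j)=(1,1)$, then $\lambda(\tau)\ne\lF$. If $(u_j,p_j)=(L,K)$, then $\lambda(\tau)\ne\lT$.
\end{itemize}
This settles the first and the last position. Let $\tau'$ be the successor of $\tau$. One coordinate increases by one, the earlier ones agree, and the later ones are maximal in $\tau$ and minimal in $\tau'$.

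Suppose the increasing coordinate is $u_m$. Both positions then have the same index $j\le m$. If $j<m$, they have the same label. If $j=m$, then $p_j$ is $K$ in $\tau$ and $1$ in $\tau'$. The labels $\lT,\lF$ would therefore require $\lambda_j(u_j)=\lT$ and $\lambda_j(u_j+1)=\lF$, which is impossible.

Suppose the increasing coordinate is $p_m$. If neither its old nor its new value is $p_m^*$, the two positions have the same $j\le m$ and the same $u_j$. Their entries $p_j$ lie on the same side of $p_j^*$, so the labels agree. If the old value is $p_m^*$, then $\tau$ has index $m+1$. Either $m=r$ and $\lambda(\tau)=\lU$, or $(\dagger)$ applies. In both cases $\lambda(\tau)\ne\lT$. Symmetrically, if the new value is $p_m^*$, then $\lambda(\tau')\ne\lF$.

\smallskip\noindent\emph{Property (L2).}
Let $\lambda(\tau)\ne\lF$. At most one variable $(p_r,a)$ has been answered $0$. Each point of $X$ carries exactly one zero, so the first $h$ points of $Z_\p$ that entered $X$ account for at most $h$ zeros.

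After that $\p$ is open, and every further zero at a point of $Z_\p$ comes from rule (R2) for $\p$. In that case $j=j(\p)\le r$. Those zeros that lie in $S_\tau$ belong to distinct variables $q\in S_{u_j}$. Each such $q$ was answered $0$ in $G_j$. Indeed, either $\lambda_j(u_j)=\lT$ and no variable of $S_{u_j}$ was answered ``?'', or $\lambda_j(u_j)=\lU$ and $p_j<p_j^*$, so that ``?'' is turned into~$1$. There are thus at most $e_i$ of these zeros, and at most $1+h+e_i=e_{i+1}$ in total.

Finally, ``?'' is given only to variables $(p_r^*,a)$. These occur only at positions labeled $\lU$.

\smallskip\noindent\emph{Property (L3).}
If $\lambda(\tau)=\lU$, then $S_\tau$ contains all variables $(p_r^*,a)$. Each is unqueried or has been answered ``?''.

Let $\lambda(\tau)=\lF$ and $j=j(\p)$, and fix a type. Let $q\in S_{u_j}$ be the variable of this type given by (L3) for $\lambda_j$. In $G_j$ it is unqueried, or was answered $0$, or was answered ``?''. The last case arises only if $p_j>p_j^*$. Hence, if (R2) has been used for $(\p,q)$, the answer was $0$, and it was given to a variable of $S_\tau$ of the right type.

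Otherwise take a point $z\in Z_\p$ as in Lemma~\ref{lem:design}(b). Since $X$ only grows, $z$ has never been in $X$ or in another open set. Suppose $(z,j,q)$ had been queried. If $\p$ was not open at that time, (R1) would have put $z$ into $X$. If it was open, (R2) would have been used for $(\p,q)$. So $(z,j,q)\in S_\tau$ is unqueried.
\end{proof}

\subsection{The formulas}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S_1,\dots,S_L$ be the sequence of level $\ell$. For each $q\in Q_\ell$ the formula has two variables $q',q''$. For $u\in[L]$ and $a\in[A]$, let $N_{u,a}$ be the disjunction of $\bar q'\vee\bar q''$ over all $q\in S_u$ of type $a$. Let $N_{0,a}=\square$. The formula $F$ consists of
\begin{enumerate}[(1)]
\item the clauses $N_{L,a}$ for $a\in[A]$;
\item all non-tautological clauses $N_{u,a}\vee y_1\vee\dots\vee y_A$, where $0\le u<L$, $a\in[A]$, and $\bar y_b\in N_{u+1,b}$ for each $b\in[A]$.
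\end{enumerate}
We have $A\le4.5\,r\ell$ and $D\le r^{\ell+3}$. So the number of variables is at most $2AD^{4\ell}\le r^{4\ell^2+13\ell+5}\le r^{22\ell^2}$.

\smallskip\noindent\emph{Clause space.}
Suppose that $N_{u+1,1},\dots,N_{u+1,A}$ are in memory. We claim that every non-tautological clause $E=N_{u,a}\vee y_1\vee\dots\vee y_b$, with $\bar y_c\in N_{u+1,c}$ for all $c\le b$, can be derived in additional space $A-b+2$. For $b=A$ it is an axiom. For $b<A$, start with $N_{u+1,b+1}$ as the current clause. For each of its literals $\bar y$ that is not in $N_{u,a}$, derive $E\vee y$ by induction and resolve it with the current clause. Keep only the resolvent, as the new current clause. The result is a subclause of $E$. The additional space is at most $\max\{3,\,1+(A-b+1)\}=A-b+2$.

Using the claim with $b=0$, derive $N_{u,1},\dots,N_{u,A}$ one after the other, and then erase the clauses $N_{u+1,b}$. Starting from the axioms (1), this reaches $\square$ in space $3A+1\le14\,r\ell$.

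\smallskip\noindent\emph{Tree-like space.}
When Prover first queries one of $q',q''$, Delayer submits $q$ to the strategy of Lemma~\ref{lem:strategy} for level $\ell$. If the answer is $1$, she gives the value $1$ to both variables when they are queried. If it is $0$, she replies $\ast$ now, and gives the value $0$ to the other variable when it is queried. The answer ``?'' does not occur before $d=r^\ell$ zeros have been given, and each zero earns her a point.

Consider a moment at which fewer than $d$ zeros have been given, and let $\lambda$ be the labeling. If $N_{u,a}$ is falsified, with $u\ge1$, then all variables of type $a$ in $S_u$ were answered~$1$. By (L3), $\lambda(u)=\lT$. If $y_1,\dots,y_A$ as in (2) are all false, then $A>e_\ell$ variables of $S_{u+1}$ were answered~$0$. By (L2), $\lambda(u+1)=\lF$. So a falsified clause of kind (1) or (2) would contradict (L1). Hence $\PD(F)\ge d$, and Theorem~\ref{thm:PD} completes the proof.
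\end{proof}

\begin{corollary}\label{cor:tight}
Let $n$ be large enough and $\log n\le s\le n$. The maximum of $\TCS(F)$ over all unsatisfiable formulas with at most $n$ variables and $\CS(F)\le s$ is $2^{\Theta(\sqrt{\log n\log s})}$. The same holds with $\MS$ in place of $\CS$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound apply Theorem~\ref{thm:lower} with
\[r=\lfloor s^{1/22}\rfloor\ge2\qquad\text{and}\qquad\ell=\left\lfloor\sqrt{\log n/(22\log r)}\right\rfloor\ge1 .\]
The formula has at most $n$ variables. Its clause space and monomial space are $O(r\ell)=O(s^{1/22}\sqrt s)$, which is at most $s$. Finally, $\log(r^\ell)=\Omega(\sqrt{\log n\log s})$.
\end{proof}

In particular, the quadratic dependence on $\varepsilon$ in Corollary~\ref{cor:lower} cannot be improved.

\section{The space of $\Peb_G[\vee]$ in general Resolution}\label{sec:peb}

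For the $\vee$-lifted pebbling formulas, a direct argument gives a much sharper bound on clause space than Corollary~\ref{cor:lower}. We use the following result of Ben-Sasson.

\begin{theorem}[\cite{Ben09}, see also \cite{BN11}]\label{thm:ben}
For every DAG $G$ with a single sink, $\VS(\Peb_G)\ge\BW(G)$.
\end{theorem}

\begin{theorem}\label{thm:horn}
If $H$ is an unsatisfiable Horn formula whose clauses have at most $w\ge1$ literals, then $\VS(H)\le\CS(H[\vee])+w-1$. In particular, for every DAG $G$ with a single sink and in-degree at most $\delta$,
\[\CS(\Peb_G[\vee])\ge\BW(G)-\delta .\]
\end{theorem}

\begin{proof}
We follow a refutation of $H[\vee]$ of clause space $s$ and build a refutation of $H$. We maintain a set $V$ of variables of $H$. For each $v\in V$, one of $v_1,v_2$ is declared \emph{active} and the other \emph{inactive}. The \emph{image} of a clause over $V$ results from replacing each variable by its active copy. Each clause $C$ in memory is assigned exactly one of the following:
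\begin{itemize}
\item a \emph{guard}, that is, a variable $v\in V$ such that $C$ contains the negation of the inactive copy of $v$;
\item a \emph{shadow}, that is, a Horn clause over $V$ whose image is a subclause of $C$.
\end{itemize}
The memory of the new refutation is the set of current shadows. A shadow is erased as soon as it is assigned to no clause. Initially $V$ is empty.

\smallskip\noindent\emph{Download.}
Let the new axiom $C$ come from $E\in H$. Add the variables of $E$ to $V$, choosing active copies arbitrarily for those that are new. If $C$ contains the negation of an inactive copy, this gives it a guard. Otherwise $E$ is a shadow of $C$, and we download $E$.

\smallskip\noindent\emph{Inference.}
A weakening inherits the guard or shadow of its premise. Let $C$ be the resolvent of $C_1\ni v_i$ and $C_2\ni\bar v_i$. If $C_1$ has a guard, or a shadow whose image does not contain $v_i$, then $C$ inherits it. Otherwise $v_i$ is active, and $v$ is the positive literal of the shadow of $C_1$. If $C_2$ has a guard, the corresponding literal is not $\bar v_i$, so $C$ inherits the guard. If $C_2$ has a shadow without $\bar v$, then $C$ inherits this shadow. In the remaining case we resolve the two shadows on $v$. The result is a Horn clause and a shadow of $C$.

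\smallskip\noindent\emph{Cleaning up.}
After every step, including erasures, we repeat the following as long as some $v\in V$ is neither a guard nor the positive literal of a shadow. If $v$ occurs in no shadow, we remove it from $V$. Otherwise we exchange its active and inactive copies. Every clause whose shadow contained $\bar v$ now contains the negation of the inactive copy. It gives up its shadow and takes $v$ as its guard. All other guards and shadows remain valid. Each repetition shrinks $V$ or reduces the number of clauses with a shadow, so the process ends.

\smallskip
After cleaning up, every variable of $V$ is the guard of a clause in memory or the positive literal of its shadow. Each clause accounts for at most one variable, so $|V|$ is at most the number of clauses in memory. The set $V$ grows only in a download, by at most $w$ variables, and before a download there are at most $s-1$ clauses in memory. Hence $|V|\le s+w-1$ at all times.

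The empty clause cannot have a guard, so its shadow is $\square$. We have thus refuted $H$ in variable space at most $s+w-1$. The second claim follows from Theorem~\ref{thm:ben} with $w=\delta+1$.
\end{proof}

\section{Conclusions and open problems}

A refutation with little memory, however long it is, can be turned into a tree-like Resolution refutation with a loss that is subpolynomial whenever the memory is. Polynomial lower bounds on monomial space, on clause space and on tree-like space are therefore equivalent. In terms of the number of variables we have determined the worst-case loss up to the constant in the exponent, for all $s\ge\log n$.

The formulas of Section~\ref{sec:lower} have many wide clauses, and we have not determined the worst case for formulas of polynomial size. Does $\TCS(F)\le\CS(F)^{O(1)}\cdot n^{o(1)}$ hold for 3-CNF formulas? Theorem~\ref{thm:lower} shows that a proof would have to use the restriction on the formula.

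Theorem~\ref{thm:main} also gives $\CS(F)\le2^{O(\sqrt{\log n\log \MS(F)})}$. We do not know whether clause space is bounded by a polynomial in monomial space and $\log n$. Finally, both lifted pebbling formulas now have the lower bound $\Omega(\BW(G))$ for graphs of bounded in-degree. Whether it is always attained remains open.

\end{document}
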